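\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\begin{document}

\title{A IIA/IIB Wall at Finite String Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note, we construct closed walls between IIA and IIB string theories on which the string coupling takes any prescribed nonzero value. They are smooth, finite energy solutions of supergravity in asymptotically flat 10D spacetime with no compact dimensions. A contractible circle shrinks through the string scale while the curvature stays arbitrarily small. T-duality then exhibits an arbitrarily large, nearly flat IIB region which lies outside any event horizon. In one family of solutions the IIB region forms from purely IIA initial data. In a second, the coupling is constant across the wall to any desired accuracy. The walls are thick and time-dependent, and they transmit massless states with either sign of $(-1)^{F_L}$.
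\end{abstract}

\section{Introduction}

Can an observer who lives in 10D IIA string theory ever see IIB string theory? If the two are states of a single theory, some configuration should contain both. The Swampland Cobordism Conjecture \cite{MV} sharpens this into the prediction of a IIA/IIB domain wall (see also \cite{DFM}), whose topological properties were studied in \cite{HMPT}.

Two constructions of such a wall have recently appeared. Torres \cite{Torres} defines a lightlike wall in matrix string theory by gauging $(-1)^{F_L}$ on a half-space. The string coupling must vanish on this wall, the dilaton profile does not solve the classical equations of motion, and the curvature reaches the string scale. Anastasi, Montero, Uranga and Wang \cite{AMUW} give a worldsheet interpolation. It develops a strongly coupled core, through which transmission is not established. Among the questions left open in \cite{Torres} are whether the coupling can be nonzero on the wall, and whether the wall can be closed up into a bubble of finite size.

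There is also a gravitational obstacle. A large bubble whose wall has fixed tension lies inside its own Schwarzschild radius \cite{Banks,Sen3}. Sen has shown how to avoid this for vacua in a common moduli space \cite{Sen1,Sen3}. In particular, he obtains large IIB regions in IIA on $T^6$ \cite{Sen2}, using T-duality on a circle which is already present at infinity. Uncompactified IIA has no such circle.

In this note, we show that a contractible circle is enough. The resulting walls have nonzero coupling, solve the equations of motion, are weakly curved, and can be seen through from infinity. Three problems have to be solved. The circle must become much smaller than the curvature radius \emph{everywhere} in the solution, which no rescaling of a fixed solution achieves. Fermions must be periodic around it, although it is contractible. Finally, signals must get out.

Our existence statements are proved for classical supergravity. Their string interpretation uses T-duality and the usual derivative expansion. We do not obtain a planar, Poincar\'e invariant wall, nor a non-perturbative definition of the kind proposed in \cite{Torres}.

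Section \ref{sec:review} reviews the facts we need about circle reductions. Section \ref{sec:main} constructs the walls and describes what happens to objects crossing them, and Section \ref{sec:disc} contains our outlook. The matching to flat space is carried out in Appendices \ref{app:exit} and \ref{app:small}.

\section{Brief Review of Type II Strings on a Circle}\label{sec:review}

\subsection{T-duality and the Spin Structure}

We set all form fields to zero and write the IIA coupling as $g_se^{\phi}$, with $\phi=0$ at infinity. The Einstein metric $ds^2$ obeys
\begin{equation}\label{eom}
\mathrm{Ric}_{MN}=\tfrac12\partial_M\phi\,\partial_N\phi,\qquad \Box\phi=0,
\end{equation}
and the string metric is $e^{\phi/2}ds^2$. Constant rescalings of the metric preserve \eqref{eom}. For the ansatz
\begin{equation}\label{KK}
ds^2=e^{-2b/7}ds_9^2+e^{2b}dy^2,\qquad y\sim y+2\pi y_0,
\end{equation}
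the circle has string frame radius $R=y_0e^{b+\phi/4}$, and \eqref{eom} reduces to
\begin{equation}\label{eom9}
\mathrm{Ric}^{(9)}_{\mu\nu}=7\,\partial_\mu\sigma\cdot\partial_\nu\sigma,\qquad \Box_9\sigma=0,\qquad \sigma=\Big(\frac{\sqrt8}{7}\,b,\ \frac{\phi}{\sqrt{14}}\Big).
\end{equation}
These equations are invariant under rescaling $ds_9^2$ and under shifting $\sigma$.

Suppose that fermions are periodic around the circle. Then no tachyons or extra massless states appear at any finite $R$. The same background is also a IIB background \cite{DLP,DHS,Buscher}, with radius and coupling
\begin{equation}\label{Tdual}
\widetilde R=\ell_s^2/R,\qquad \widetilde g=g_se^\phi\,\ell_s/R .
\end{equation}
A local observer uses the frame in which the circle is larger than $\ell_s$, and so measures the coupling
\begin{equation}
g_{\rm loc}=g_se^{\phi}\max(1,\ell_s/R).
\end{equation}
Periodicity is essential. The orbit of a rotation in one plane of $\mathbb R^9$ has antiperiodic fermions, and shrinking it produces a winding tachyon \cite{Rohm,ALMSS}. We will rotate in two planes at once, as one does for supersymmetric fluxbranes \cite{GS}.

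\subsection{Spherically Symmetric Solutions}\label{ssec:sph}

We consider solutions of \eqref{eom9} with
\begin{equation}\label{sph}
ds_9^2=-e^{f}dU\,dV+r^2d\Omega_7^2,\qquad \mu:=1-(\nabla r)^2,\qquad m:=r^6\mu ,
\end{equation}
where $f,r,\sigma$ depend on $U$ and $V$. Outgoing light rays have constant $U$. Where $\sigma$ is constant, so is $m$, and the 10D solution is a black string with horizon radius $r_h=m^{1/6}$. We will specify data in two ways.

\paragraph{Null data.} Along a ray with affine parameter $\lambda$, the constraints are
\begin{equation}\label{null}
\frac{d^2r}{d\lambda^2}=-r\Big|\frac{d\sigma}{d\lambda}\Big|^2,\qquad
\frac{d\mu}{d\log r}=(1-\mu)\Big|\frac{d\sigma}{d\log r}\Big|^2-6\mu ,
\end{equation}
where the second applies when $r$ is monotonic. Smooth data with $r>0$ on two intersecting compact null segments determine a unique smooth solution in a thin slab along either entire segment. If the solution is smooth on the whole rectangle spanned by the segments, then the same holds for nearby data, and the solution depends continuously on the data in $C^\infty$. These are standard results \cite{Rendall,Luk}, which in spherical symmetry concern a semilinear wave system in two dimensions.

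\paragraph{Polar data.} Where $\mu<1$ we can use a slice tangent to $\nabla r$, with metric $dr^2/(1-\mu)+r^2d\Omega_7^2$. Let $\Pi$ be the normal derivative of $\sigma$. The only nonzero component of the extrinsic curvature is $K^r{}_r$, and the constraints are
\begin{equation}\label{polar}
\frac{dm}{dr}=r^7\Big(|\Pi|^2+(1-\mu)\Big|\frac{d\sigma}{dr}\Big|^2\Big),\qquad K^r{}_r=r\,\Pi\cdot\frac{d\sigma}{dr}.
\end{equation}
Thus $\sigma(r)$ and $\Pi(r)$ are free.

It follows that polar data with $0<\mu<1$ can always be closed off by a smooth \emph{cap}. Moving inward, switch off $d\sigma/dr$ and $\Pi$ over an interval so short that $\sigma$ and $m$ barely change. On a second short interval, turn on the first component of $\Pi$ with $\int r^7|\Pi|^2dr=m$. Then $\mu<1$ throughout, and the data further in are flat with a regular center. In 10D the cap is $B^8\times S^1$.

\section{IIA/IIB Wall}\label{sec:main}

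\textbf{Wall Definition:} A \emph{tube} is a region of the form \eqref{KK}, \eqref{sph} whose circle has periodic fermions. The IIA/IIB wall is the hypersurface $R=\ell_s$ in a tube, and its IIB side is the region $R<\ell_s$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $g_s>0$, a length $L>\ell_s$, and $\eta>0$. There are two families of smooth, globally hyperbolic solutions of \eqref{eom}, each labelled by a length $\rho_*$ that can be taken arbitrarily large, with the following properties.}
\begin{enumerate}
\item[(i)] \emph{There is a complete, asymptotically flat Cauchy surface $\Sigma\cong\mathbb R^9$ of finite mass. The spacetime is the union of a tube and a nearly flat exterior.}
\item[(ii)] \emph{Every point has an orthonormal frame in which $\nabla^k\phi$, $\nabla^{k-2}\mathrm{Riem}$ and, in the tube, $\nabla^k\log R$ are bounded by $C_k\rho_*^{-k}$. The constants $C_k$, $k\geq1$, do not depend on $\rho_*$.}
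\item[(iii)] \emph{The tube contains a point $p$ with $\widetilde R=L$. A neighborhood of $p$, of size proportional to $\rho_*$, lies in the past of a future-complete null geodesic which escapes to infinity.}
\item[(iv)] \emph{In the first family, the coupling on the wall equals $g_s$, and an open part of the wall is timelike. The point $p$ lies to the future of $\Sigma$, and $R\geq L$ wherever $\Sigma$ meets the tube.}
\item[(v)] \emph{In the second family, $|\log(g_{\rm loc}/g_s)|<\eta$ everywhere. The wall meets $\Sigma$ in a single $S^7\times S^1$, which bounds a IIB region $B^8\times S^1$.}
\end{enumerate}

By (ii) and (iii), the IIB geometry near $p$ tends to flat space on a circle of radius $L$ as $\rho_*\to\infty$. It therefore contains a region of 10D IIB Minkowski space of size $L$, to any accuracy, and this region is outside the event horizon. By (iv), it can be produced from initial data that are entirely IIA.

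Both families are attached to flat space by the following lemma, which is proved in Appendix \ref{app:exit}.

\medskip
\noindent\textbf{Exit Lemma.} \emph{Take a smooth solution \eqref{KK}, \eqref{sph} with $\phi=0$, defined near the sphere $(U,V)=(0,V_0)$ and with $\partial_Vr>0$ there. Fix $\beta\geq4$ and $\eta>0$. For all sufficiently small $\delta>0$, after a constant rescaling of the metric and a choice of $y_0$, the slab}
\begin{equation}\label{slab}
-\beta\delta\leq U\leq-\delta/\beta
\end{equation}
\emph{can be continued with $\phi=0$ from $V\leq V_0$ to a spacelike surface $t=0$. There it joins asymptotically flat data of finite mass on the complement of a solid torus in $\mathbb R^9$. Moreover:}
\begin{enumerate}
\item[(a)] \emph{The spin structure of $\mathbb R^9$ is periodic around the circle.}
\item[(b)] \emph{Let $U_1<U_2$ lie in the slab, and discard the data with $U>U_2$. The future development of the remaining data is nearly flat, with $|\phi|<\eta$ and bounded derivatives of all orders. It contains a future-complete null geodesic which continues a ray $U=U_1$ and escapes to infinity.}
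\item[(c)] \emph{If the solution depends continuously on a parameter in a compact set, one $\delta$ works for all its values. The rescaling, $y_0$ and all the bounds are then uniform.}
\end{enumerate}

\subsection{A Wall Formed from IIA Data}\label{ssec:one}

\paragraph{The throat.} The cone $d\rho^2+\rho^2h$ over a 9D metric with $\mathrm{Ric}(h)=8h$ is Ricci flat. Taking $h$ to be Schwarzschild--de Sitter gives
\begin{equation}\label{cone}
ds^2=d\rho^2+\rho^2\big(-d\tau^2+z^2d\Omega_7^2+F\,dy^2\big),\qquad F=z^2-1+\frac{M}{z^6},\qquad \frac{dz}{d\tau}=\sqrt F ,
\end{equation}
with $\phi=0$ and $R=y_0\rho\sqrt F$. Cones of this type are known from the study of horizon mergers \cite{Kol1,Kol2,EH}. At the Nariai value $M=27/256$, the function $F$ has a double zero at $z^2=3/4$, where $F''=16$. We set $M=27/256+\varepsilon$ with $\varepsilon>0$ small. Then $F$ is positive, and its minimum $F_{\min}$ is of order $\varepsilon$.

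Let $\tau_0$ be the time at which the minimum is reached, and put $\vartheta=\tau-\tau_0$. From \eqref{cone},
\begin{equation}\label{Beq}
\frac{d^2\sqrt F}{d\tau^2}=\frac{F''(z)}{2}\sqrt F .
\end{equation}
Hence, as $\varepsilon\to0$,
\begin{equation}\label{limit}
z^2\to\tfrac34,\qquad \sqrt{F/F_{\min}}\to\cosh(\sqrt8\,\vartheta)
\end{equation}
in $C^\infty$ on bounded intervals of $\vartheta$. The limit is the cone over $dS_2\times S^7$ written down in \cite{Kol2}. Near $\vartheta=0$ we have $R/\rho\sim\sqrt\varepsilon$, while the curvature radius is of order $\rho$. The 9D radius is $r\propto\rho z\,(\rho\sqrt F)^{1/7}$, so in the limit
\begin{equation}\label{mulimit}
1-\mu=\tfrac34\cdot\tfrac1{49}\big(64-8\tanh^2\sqrt8\,\vartheta\big),\qquad\text{i.e.}\qquad \mu=\tfrac1{49}\big(1+6\tanh^2\sqrt8\,\vartheta\big).
\end{equation}

To leave the throat, use $U=-\rho e^{-\tau}$ and $V=\rho e^{\tau}$, so that $d\rho^2-\rho^2d\tau^2=-dU\,dV$. Put $w=z^{-2}$ and fix the constant in $\tau$ by $\tau=\log z+\alpha(w)$, where $\alpha$ is analytic near $w=0$ and $\alpha(0)=0$. Then $-U/V=we^{-2\alpha(w)}$, so $w$ is an analytic function of $U/V$ near zero. The radii
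\begin{equation}
\rho z=Ve^{-\alpha(w)},\qquad \rho\sqrt F=Ve^{-\alpha(w)}\sqrt{1-w+Mw^4}
\end{equation}
therefore extend smoothly across $U=0$ for $V>0$, and depend smoothly on $M$. On $U=0$ we have $r\propto V^{8/7}$. We may thus apply the Exit Lemma at $V_0=1$, uniformly for $0\leq\varepsilon\leq\varepsilon_0$. We do so with $\beta=8Q$, where $Q=(L/\ell_s)^2$. This fixes $\delta$ independently of $\varepsilon$.

\paragraph{The Cauchy surface.} Let $p$ be a point with $\vartheta=0$ and $U=-\delta$. For $V\leq1$,
\begin{equation}\label{ratio}
\frac{R}{R(p)}=\frac{|U|}{\delta}\,e^{\vartheta}\sqrt{\frac F{F_{\min}}} .
\end{equation}
For $\vartheta\geq0$ this is at least $|U|/\delta$. On bounded intervals of $\vartheta\leq0$, its limit as $\varepsilon\to0$ is at least $(|U|/2\delta)\,e^{(\sqrt8-1)|\vartheta|}$. Fix $T$ with $e^{(\sqrt8-1)T}\geq16Q$.

We start $\Sigma$ at $(\vartheta,U)=(-T,-\delta/4)$ and run outward along $\vartheta=-T$ until $U=-\beta\delta/2$. We continue along a nearly null spacelike curve inside $-\beta\delta<U\leq-\beta\delta/2$ until we reach $t=0$, and then follow the exterior data. The corners are rounded off. At the inner end we bend $\Sigma$ into a polar slice and attach a cap, which is possible by \eqref{mulimit}. The cap refills the solid torus, so $\Sigma\cong\mathbb R^9$.

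For small $\varepsilon$, the estimates below \eqref{ratio} give $R\geq Q\,R(p)$ on the cap and on the part of $\Sigma$ with $V\leq1$. The same holds on the rest of the tube, where $R$ is bounded below while $R(p)\to0$.

Our spacetime is the development of $\Sigma$, restricted to a short time around $\Sigma$ together with the part of its future which the cap cannot influence. The latter consists of the slab with $U\leq U_2=-\delta/4$ and the exterior development in the Lemma. It contains $p$.

\paragraph{Scaling.} We now rescale all lengths by a factor $\Lambda$ chosen so that $R(p)=\ell_s^2/L$. Then $\widetilde R(p)=L$, and $R\geq L$ on $\Sigma$. The rescaled value of $\rho$ at $p$ is
\begin{equation}
\rho_*=\frac{\ell_s^2}{L\,y_0\sqrt{F_{\min}}},
\end{equation}
which tends to infinity as $\varepsilon\to0$.

To prove (ii), consider first the throat. In the region we keep, $\rho\geq c\rho_*$ for some fixed $c>0$. Also $z$ stays in a fixed compact subinterval of $(0,\infty)$, by \eqref{limit} and because $e^{2\tau}=V/|U|\leq\beta/\delta$. The function $P=d\log\sqrt F/d\tau=F'/2\sqrt F$ is bounded uniformly in $\varepsilon$, since $F'^2\leq2F\sup F''$ on that interval. So are its derivatives, since $dP/d\tau=F''/2-P^2$. Thus (ii) holds in the frame adapted to \eqref{cone}. The cap, measured in units of $\rho_*$, converges smoothly in 9D as $\varepsilon\to0$, so (ii) holds in its short time development. The regions supplied by the Lemma are uniformly bounded in units of $\Lambda$, and $\Lambda\geq c\rho_*$.

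For (iii), take $U_1=-\delta/2$, and choose $p$ in the same direction on $S^7$ as the escaping geodesic. The geometry near $p$ converges in units of $\rho_*$, so a neighborhood of $p$ of fixed size in these units lies in the timelike past of the ray $U=U_1$. The position along the circle is immaterial, since $R(p)\ll\rho_*$.

Finally, $\phi=0$ in the throat, so the coupling on the wall is $g_s$. In the limit \eqref{limit},
\begin{equation}\label{wall}
R=\ell_s\frac{\rho}{\rho_w}\cosh(\sqrt8\,\vartheta),\qquad \rho_w=\frac{L}{\ell_s}\rho_*,\qquad (\nabla\log R)^2=\frac{1-8\tanh^2\sqrt8\,\vartheta}{\rho^2}.
\end{equation}
The wall expands to $\rho=\rho_w$ and contracts again, and it is timelike near this turning point. The turning point has $|U|=\delta L/\ell_s$, so it lies in our spacetime. This proves the Theorem for the first family.

\subsection{A Wall at Constant Coupling}\label{ssec:two}

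In the first family the IIB coupling at $p$ is $g_sL/\ell_s$, which is weak only if $g_s<\ell_s/L$. We now remove this restriction. Start from the cone over $dS_2\times S^7$ in the flat slicing,
\begin{equation}\label{flatcone}
ds^2=d\rho^2+\rho^2\big(-d\tau^2+\tfrac34d\Omega_7^2+e^{2\sqrt8\,\tau}dy^2\big).
\end{equation}
The computation in \eqref{mulimit} gives $\mu=1/7$, and $|d\sigma/d\log r|=1$ along outgoing rays. We set $U=1-\rho e^{-\tau}$ and apply the Exit Lemma with $\beta=4$. The map
\begin{equation}\label{homothety}
(\tau,\rho)\mapsto(\tau-\Delta,\,e^{-\Delta}\rho)
\end{equation}
preserves $U$. It acts on the 9D solution by a rescaling and a shift of $b$, and it multiplies $R/\rho$ by $e^{-\sqrt8\Delta}$.

Next choose a smooth path $\Gamma$ in the plane of $\sigma$, along which $R$ decreases from $2\ell_s$ to $\ell_s^2/2L$. It follows the line $\phi=0$ down to $R=\ell_s$, and then the line $\phi=\log(R/\ell_s)$. By \eqref{Tdual}, $g_{\rm loc}=g_s$ on both lines. We round off the corner so that $|\log(g_{\rm loc}/g_s)|<\eta/2$.

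Pick a sphere on the ray $U=-\delta$ of \eqref{flatcone}, and shift $b$ so that $R=2\ell_s$ there. Further inward along this ray, replace the data by letting $\sigma$ run along $\Gamma$ with $|d\sigma/d\log r|=1$. The second equation in \eqref{null} becomes
\begin{equation}
\frac{d\mu}{d\log r}=1-7\mu ,
\end{equation}
so $\mu=1/7$ all the way to the end of $\Gamma$. Together with the unchanged data on the ingoing ray through the chosen sphere, this determines a solution in a thin slab $|U+\delta|\leq\delta'$. It agrees with \eqref{flatcone} near that sphere, because $\Gamma$ starts along $\phi=0$. For small $\delta'$ we have $0<\mu<1$, $\partial_VR>0$ and $|\log(g_{\rm loc}/g_s)|<\eta$ throughout the slab.

Let $\Sigma$ cross this slab at its inner end and then run outward, nearly null, in $-\delta-\delta'<U<-\delta$. Attach a cap in $U>U_2=-\delta+\delta'/2$, and keep a development short enough that the bound on $g_{\rm loc}$ persists. We call the thin slab and its cap the \emph{core}. Let $p$ be the point of the ray $U=-\delta$ with $R=\ell_s^2/L$, and put $U_1=-\delta+\delta'/4$.

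The core is one fixed 9D solution. By \eqref{homothety}, a rescaled copy of it can be attached at any depth $\Delta$ along the slab of the Exit Lemma. We choose the overall scale so that $R=2\ell_s$ at the junction. The moduli in the core are then independent of $\Delta$, while its size $\rho_*\propto\ell_se^{\sqrt8\Delta}$ tends to infinity.

Property (ii) holds in the core by compactness, in the region \eqref{flatcone} because $\rho\geq c\rho_*$ there, and elsewhere by the Lemma. Properties (i) and (iii) follow as before. Along $\Sigma$ the radius $R$ passes through $\ell_s$ exactly once, which completes (v) and the proof of the Theorem. \hfill$\square$

\medskip
The shape of $\Gamma$ played no role in the existence argument. The coupling can therefore follow any prescribed positive profile through the wall, and in particular it can end at any IIB value.

\subsection{Objects Crossing the Wall}

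Since the wall is a change of duality frame in a slowly varying background, the fate of probes follows from the usual T-duality dictionary.

The 256 massless states with no momentum or winding on the circle are massless at every $R$. Wave packets with wavelength much smaller than $\rho_*$ follow null geodesics, and so pass through the wall without reflection as $\rho_*\to\infty$. This includes the states with $(-1)^{F_L}=-1$. In \cite{Torres}, by contrast, such states are argued to acquire string scale masses on crossing.

The IIB supergravity modes with $n\neq0$ units of momentum become IIA strings wound $n$ times. Their mass $|n|R/\ell_s^2$ grows as they move out. Likewise, a BPS $D0$-brane on the IIA side becomes a $D1$-brane wrapping the dual circle. Its RR charge is conserved, and the two expressions for its mass agree by \eqref{Tdual}. These rules differ from those of the GSO wall \cite{HMPT,Torres}, where the $D0$-brane becomes a non-BPS $D0$-brane.

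\subsection{Spacetime Picture}

\paragraph{Validity of supergravity.} In the tube, the moduli stay in a compact set independent of $\rho_*$, apart from the direction $R\to\infty$ at fixed IIA coupling. In that direction, and in the exterior, 10D IIA supergravity applies. By (ii), higher derivative corrections are therefore suppressed everywhere by powers of $\ell_s/\rho_*$. The dual metric obeys the same bounds, since $\log\widetilde R=-\log R+\text{const}$.

\paragraph{Energy of the wall.} The quasi-local energy inside a sphere is $E=7\Omega_7m/16\pi G_9$, where $\Omega_7$ is the volume of the unit $S^7$. Normalize $ds_9^2$ to agree with the string metric on the wall. The wall then has area $A=2\pi\ell_s\Omega_7r^7$, and $G_{10}=2\pi\ell_sG_9$. At the turning point of \eqref{wall} we have $\mu=1/49$ and $r=r_w=\frac{\sqrt3}{2}\rho_w$, so for large $\rho_*$
\begin{equation}
\frac EA=\frac{7\mu}{16\pi G_{10}\,r_w}=\frac{1}{112\pi G_{10}\,r_w}.
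\end{equation}
The horizon argument of \cite{Banks} can be evaded if the tension is parametrically small in Planck units \cite{Sen3}. Here this happens at fixed $g_s$, because the thickness of the wall grows with its size.

\paragraph{Why is strong coupling not needed?} It is argued in \cite{AMUW} that a IIA/IIB wall gives a boundary condition for the chiral IIB fields, which cannot be gapped at weak coupling. That argument concerns a wall with nine macroscopic worldvolume directions. Our wall has one direction of string size, and the spectrum near it is the non-chiral 9D one. The modes that make IIB chiral in 10D become heavy as wound strings.

\section{Discussion and Outlook}\label{sec:disc}

We have shown that IIA and IIB regions can coexist in uncompactified, asymptotically flat spacetime, with a coupling that neither vanishes nor diverges. A IIB region can be formed from IIA initial data, and the results of experiments inside it can be sent to infinity. By the criterion of \cite{Sen1,Sen3}, this makes flat 10D IIB a state of flat 10D IIA. Exchanging the two theories throughout gives the converse.

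Shrinking a closed curve subject to a lower bound on scalar curvature is known in Riemannian geometry from the drawstrings of \cite{LNN,KX}. What is needed here in addition is that the full curvature stay small on the scale of the shrunken circle, both initially and along the path of the escaping signal.

Several questions remain. We control the solutions near $\Sigma$ and in a part of its future that includes the signal. We have not followed the rest of the tube, which may well form a black hole, and we have not studied stability. Nor have we shown that $\Sigma$ can be reached from a regular scattering state. If it can, the wall should appear in unmodified IIA matrix string theory at constant $g_s$, and it would be interesting to identify it there. Finally, whether a planar wall exists at nonzero coupling is still open.

\appendix
\section{Proof of the Exit Lemma}\label{app:exit}

We first build nearly flat data on $\mathbb R^9$ which contain a piece of an exact black string. We then show that a suitably continued slab is an arbitrarily small perturbation of that piece. The parameters are chosen in this order: a ring radius $a$, large in terms of $\beta$ and $\eta$, and then $\delta$. Throughout, $O(\cdot)$ estimates hold with all derivatives.

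\subsection{A Black String Bent into a Ring}\label{app:ring}

Let $c(s)$, $s\sim s+2\pi a$, be a round circle of radius $a$ in $\mathbb R^9$, parametrized by arc length. Take normal coordinates $x\in\mathbb R^8$, with $x^1$ pointing radially outward in the plane of the circle. Let the axes $x^7,x^8$ rotate once as $s$ goes around, and call the generator of this rotation $J$. The flat metric is
\begin{equation}
h_{\rm flat}=h_0+a^{-1}k_1+a^{-2}k_2,\qquad h_0=|dx|^2+ds^2,
\end{equation}
\begin{equation*}
k_1=2x^1ds^2+2(Jx)\cdot dx\,ds,\qquad k_2=\big((x^1)^2+|Jx|^2\big)ds^2 .
\end{equation*}
Along the circle, the coordinate frame turns by $2\pi$ in each of two orthogonal planes. This loop in $SO(9)$ is contractible, so spinors are periodic in that frame. We identify $y=s$, which proves (a).

\paragraph{Straightening the ring.} Let $\psi(|x|)$ be a cutoff equal to $0$ for $|x|\leq1$ and to $1$ for $|x|\geq2$. The vector field $\zeta=\frac17(x^1x-\frac12|x|^2e_1)$ satisfies $\mathcal L_\zeta|dx|^2=\frac27x^1|dx|^2$. Hence
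\begin{equation}
h_1=h_0+a^{-1}\Big(\psi k_1-\tfrac27\psi x^1|dx|^2+\mathcal L_{\psi\zeta}|dx|^2\Big)+a^{-2}\psi k_2
\end{equation}
equals $h_0$ for $|x|\leq1$ and $h_{\rm flat}$ for $|x|\geq2$. For an $s$-independent perturbation $k$ of $h_0$, the linearized scalar curvature is $\partial_i\partial_jk_{ij}-\nabla^2(k_{ii}+k_{ss})$. The Lie derivative and the mixed components do not contribute. The other terms give $(-\frac27+\frac{16}7-2)\nabla^2(\psi x^1)=0$. Therefore $\mathrm{Scal}(h_1)=O(a^{-2})$, with support in $1\leq|x|\leq2$.

\paragraph{Solving the constraints.} Let $H$ be the decaying solution of $-\nabla^2H=(1+|X|^2)^{-10}$ on $\mathbb R^9$, so that $H=O(|X|^{-7})$. Put $v(X)=\oint H(X-c(s))\,ds$. As $a\to\infty$, dominated convergence shows that $v$ tends in $C^\infty$ on $|x|\leq2$ to the potential $v_\infty(|x|)$ of a straight line. This limit has $-\nabla^2v_\infty>0$. Define
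\begin{equation}
h=W^{4/7}h_1,\qquad W=1+A_0a^{-2}\big(\psi v+(1-\psi)v_\infty\big).
\end{equation}
Then
\begin{equation}
\mathrm{Scal}(h)=W^{-11/7}\Big(-\tfrac{32}7\nabla^2_{h_1}W+\mathrm{Scal}(h_1)W\Big).
\end{equation}
Choose the constant $A_0$, independently of $a$, so that the first term dominates on $|x|\leq2$. For large $a$, $\mathrm{Scal}(h)$ is then positive everywhere and comparable to $a^{-2}$ on $|x|\leq2$. The data
\begin{equation}\label{extdata}
h,\qquad K=0,\qquad \phi=0,\qquad \dot\phi=\sqrt{2\,\mathrm{Scal}(h)}
\end{equation}
are smooth and solve the constraints of \eqref{eom}. They are asymptotically flat with finite mass.

\paragraph{Inserting the black string.} On $|x|\leq1$ the data \eqref{extdata} are polar data with $r=|x|+O(a^{-2})$. They have $d\sigma/dr=O(a^{-2})$ along the first axis, and $\Pi$ comparable to $a^{-1}$ along the second. Multiply $d\sigma/dr$ and $\Pi$ by a cutoff $\chi$ equal to $0$ for $r\leq\frac12$ and to $1$ for $r\geq\frac34$, and integrate \eqref{polar} inward from $r=\frac34$. For $r\leq\frac12$ we obtain a static slice of a black string, with constant $\sigma=\sigma_0$, $\phi=0$, and
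\begin{equation}
m=\int_0^{3/4}r^7(1-\chi^2)|\Pi|^2dr+O(a^{-4}).
\end{equation}
This is positive and comparable to $a^{-2}$, so $r_h$ is comparable to $a^{-1/3}$. We take $a$ large enough that
\begin{equation}\label{achoice}
\tfrac13r_h\log2\beta<\tfrac1{24}.
\end{equation}

\paragraph{Smallness.} We claim that on $r\geq\frac18$ these data differ from flat data by $O(a^{-1/4})$ in every Sobolev norm $W^{k,p}$ with $p=\frac43$ or $p=2$. On $|x|\leq2$ the difference is $O(a^{-1})$ on a volume $O(a)$. Outside, $\|v\|_{W^{k,p}}\leq2\pi a\|H\|_{W^{k,p}}$, which is finite because $7p>9$. So $W-1$ has norm $O(a^{-1})$. Finally, consider $n(X)=\oint(1+|X-c(s)|^2)^{-10}ds$. It obeys $|\partial^kn|\leq C_kn$ and $n\leq C(1+d)^{-19}$, where $d$ is the distance to the ring. Hence $|\partial^k\dot\phi|\leq C_ka^{-1}(1+d)^{-19/2}$. The set of points within distance $d$ of the ring has volume at most $Ca(1+d)^9$. Thus $\dot\phi$ has norm $O(a^{1/p-1})$, and the claim follows.

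\subsection{Redshifting the Slab}

The slab carries outgoing radiation, which need not be weak. We remove this difficulty by letting it pass just outside a horizon. Forming a horizon from prescribed null data is in the spirit of \cite{KU}, but we need no exact gluing.

On the ray $U=0$, write the first equation of \eqref{null} as $r''=-q^2$, where $q=\sqrt r\,d\sigma^1/d\lambda$. Let $\lambda_0$ be the affine parameter at $V_0$. Extend $q$ smoothly beyond $\lambda_0$ so that it vanishes for $\lambda\geq\lambda_1$ and $\int_{\lambda_0}^{\lambda_1}q^2d\lambda=r'(\lambda_0)$. Then $r$ and $\sigma$ are constant on the ray for $\lambda\geq\lambda_1$. Rescale the 9D metric and shift $b$ so that these constants are the $r_h$ and $\sigma_0$ of Appendix \ref{app:ring}. By Section \ref{ssec:sph}, the given solution extends up to $\lambda_1$ in a slab of fixed thickness around $U=0$.

Near the sphere $\lambda=\lambda_1$, choose null coordinates $\hat U,\hat V$ which vanish there, with $f=0$ on both rays through it. Then $\hat U$ is proportional to $U$ to first order, and we can take $\hat U=U+O(U^2)$. Now boost:
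\begin{equation}
U'=\hat U/\delta,\qquad V'=\delta\,\hat V .
\end{equation}
We still have $f=0$ on both rays. On $U'=0$ the data are $(r_h,\sigma_0)$. On $V'=0$ they are fixed smooth functions of $\delta U'$, so they tend to $(r_h,\sigma_0)$ in $C^\infty$ on compact sets as $\delta\to0$. The limiting data are those of the bifurcate horizon of the black string, in Kruskal coordinates. By continuous dependence, the solution exists on any fixed rectangle $-C\leq U'\leq0$, $0\leq V'\leq C$ for small $\delta$, and converges there to the black string exterior.

Let $t=0$ be the polar slice through the sphere with $U'=-1$ and $r=\frac14$. On $\frac18\leq r\leq\frac12$ its data converge to static black string data. The surface gravity is $3/r_h$, so on the static slice $|dr|\leq\frac13r_h\,|d\log|U'||$. By \eqref{achoice}, the slab \eqref{slab} meets $t=0$ within $\frac5{24}<r<\frac7{24}$ for small $\delta$.

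Cut off $\sigma-\sigma_0$ and $\Pi$ in $\frac13\leq r\leq\frac25$, and integrate \eqref{polar} outward. We obtain exact black string data with mass parameter $m+o(1)$. A further rescaling by $1+o(1)$ makes this exactly $m$, and the data then join smoothly onto those of Appendix \ref{app:ring}. For small $\delta$, the $O(a^{-1/4})$ bound on $r\geq\frac18$ is preserved. Every step is uniform over compact families, which proves (c).

\subsection{Escape to Infinity}

Extend the data from $r\geq\frac18$ to all of $\mathbb R^9$ by cutting off their difference from flat data. This violates the constraints in $r<\frac18$ but keeps the norms $O(a^{-1/4})$. By Appendix \ref{app:small}, the harmonic gauge equations have a global solution $g$, $\phi$ with
\begin{equation}\label{decay}
|g-g_{\rm Mink}|+|\phi|+|\partial g|\leq Ca^{-1/4}(1+t)^{-2}
\end{equation}
and bounded derivatives of all orders. For large $a$ this gives $|\phi|<\eta$. The bound \eqref{decay} is small and integrable in $t$. Along any null geodesic, the coordinate velocity therefore changes only slightly and $dt/d\lambda$ stays bounded above and below. So every null geodesic is future-complete and escapes to infinity.

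It remains to find one which avoids the discarded data. Let $K_i$ be the solid torus in $t=0$ bounded by $U=U_i$. Then $K_2$ lies in the interior of $K_1$ and contains the region $r<\frac18$. At every time, the boundary of the causal future $J^+(K_1)$ is nonempty. Each of its points lies on a null geodesic which leaves $\partial K_1$ orthogonally and stays on the boundary up to that point. Since $\partial K_1$ is compact, a limit of these geodesics stays on the boundary forever. Call it $\gamma$. It continues one of the rays $U=U_1$.

For $t>0$ the set $J^+(K_2)$ lies in the interior of $J^+(K_1)$, so $\gamma$ never meets it. Hence $\gamma$ lies in the domain of dependence of the complement of $K_2$. The constraints hold on that complement, so in this domain the harmonic gauge solution solves \eqref{eom} \cite{CB}. This proves (b). \hfill$\square$

\section{Global Existence for Small Data}\label{app:small}

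Our data are spread along a large ring, so we need a stability result with no spatial weights. In nine space dimensions this follows by the method of Klainerman and Ponce \cite{KP}, as we now recall.

Put $u=(g-g_{\rm Mink},\phi)$. In harmonic gauge, \eqref{eom} takes the form
\begin{equation}
\partial_t^2u-\nabla^2u=N:=\mathcal A^{i\mu}(u)\,\partial_i\partial_\mu u+\mathcal B(u)(\partial u,\partial u),
\end{equation}
where $\mathcal A,\mathcal B$ are smooth and $\mathcal A(0)=0$. With unit initial lapse and zero shift, the gauge condition fixes the remaining time derivatives in terms of $K$ and $\partial h$. Let $\epsilon$ be the norm of $(u,\partial_tu)$ at $t=0$ in $H^{25}\cap W^{25,4/3}$. In our application $\epsilon=O(a^{-1/4})$. Define
\begin{equation}
\mathcal E(t)=\|\partial u\|_{H^{24}},\qquad \mathcal D(t)=\|u\|_{W^{16,4}}+\|\partial_tu\|_{W^{16,4}} .
\end{equation}
By Sobolev embedding, $\mathcal D$ controls $13$ derivatives of $u$ and $\partial_tu$ in $L^\infty$.

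At frequency $\omega$, the operator $e^{it|\nabla|}$ maps $L^1\to L^\infty$ with norm at most $C\omega^9(1+\omega t)^{-4}$. Interpolating with $L^2\to L^2$, it maps $L^{4/3}\to L^4$ with norm at most $C\omega^{9/2}(1+\omega t)^{-2}$. The sum over dyadic $\omega\leq1$ is $O((1+t)^{-2})$, even with the extra factor $\omega^{-1}$ from $\sin(t|\nabla|)/|\nabla|$. The sum over $\omega>1$ costs at most six derivatives. So a free wave has $\mathcal D\leq C(1+t)^{-2}$ times the $W^{22,4/3}$ norm of its data.

Up to smooth functions of $u$, each term in at most $22$ derivatives of $N$ is a product of at least two factors, of total order at most $24$. We put the factor of highest order in $L^2$. The others have order at most $12$, and we put one of them in $L^4$ and the rest in $L^\infty$. As long as $\mathcal D$ is small, this gives $\|N\|_{W^{22,4/3}}\leq C\mathcal D\mathcal E$. Duhamel's formula and the standard energy estimate then yield
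\begin{align}
\mathcal D(t)&\leq C\epsilon(1+t)^{-2}+C\int_0^t(1+t-t')^{-2}\,\mathcal D(t')\mathcal E(t')\,dt',\\
\mathcal E(t)&\leq C\epsilon\exp\Big(C\int_0^t\mathcal D(t')\,dt'\Big).
\end{align}
Suppose that $\mathcal D\leq2C\epsilon(1+t)^{-2}$ on some time interval. The second inequality gives $\mathcal E=O(\epsilon)$. The first then gives $\mathcal D\leq(C\epsilon+O(\epsilon^2))(1+t)^{-2}$, which improves the assumption for small $\epsilon$. By continuity the solution is global and obeys \eqref{decay}. Since $\mathcal D$ is integrable, the same energy estimate bounds all higher Sobolev norms of $\partial u$.

\end{document}
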